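\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Normal coverings of linear groups]{A short proof of the linear bounds
for normal coverings of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(G)$ be the least number of proper subgroups of a finite non-cyclic
group $G$ whose conjugates cover $G$. Britnell and Mar\'oti proved that
$n/\pi^2<\gamma(G)\le (n+1)/2$ whenever $\SL_n(q)\le G\le \GL_n(q)$ and $n>2$.
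Their lower bound rests on lists of subgroups obtained from the classification
of finite simple groups. We give a short proof in which these lists are
replaced by a count of orbits on vectors, together with Kantor's theorem on
Singer elements. The proof also produces more than $n/\pi^2$ conjugacy classes
such that any two elements from different classes generate $G$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normal coverings}

A \emph{normal covering} of a finite non-cyclic group $G$ is a set of conjugacy
classes of proper subgroups whose members together contain every element of
$G$. The least size of a normal covering is denoted by $\gamma(G)$.

For symmetric and alternating groups this invariant was studied by Bubboloni
and Praeger \cite{BP}. A lower bound linear in the degree was obtained by
Bubboloni, Praeger and Spiga \cite{BPS}, and sharper estimates by Eberhard and
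Mellon \cite{EM}. For the groups $\SL_n(q)\le G\le\GL_n(q)$ with $n>2$, the main
theorem of Britnell and Mar\'oti \cite{BM} is that
$n/\pi^2<\gamma(G)\le (n+1)/2$. The purpose of this paper is to give a simpler
proof of that theorem.

\subsection{Independent sets of conjugacy classes}

Following \cite{BM}, we call a set of conjugacy classes of $G$
\emph{independent} if $G$ is generated by any two elements taken from different
classes of the set. Let $\kappa(G)$ be the greatest size of an independent set.
A proper subgroup and its conjugates can meet only one class of such a set, and
so $\kappa(G)\le\gamma(G)$. For the linear groups above, the bound given in
\cite{BM} is $\kappa(G)>n/12$.

\subsection{Linear bounds}

We prove the theorem of Britnell and Mar\'oti in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n>2$, let $q$ be a prime power, and let $\SL_n(q)\le G\le\GL_n(q)$. Then
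\[
\frac{n}{\pi^2}\ <\ \kappa(G)\ \le\ \gamma(G)\ \le\ \frac{n+1}{2}.
\]
\end{theorem}

The substance of the theorem is the lower bound. In \cite{BM} it is obtained by
counting the partitions of $n$ into three parts with no common factor, and
determining the maximal overgroups of a block diagonal matrix attached to each
partition. This involves a case analysis of the lists of Guralnick, Penttila,
Praeger and Saxl \cite{GPPS}, and of their extension by DiMuro \cite{D}. Both
depend on the classification of finite simple groups.

We also use block diagonal matrices, as in \cite{BEGHM} and \cite{BM}, and we
take from \cite{BM} the plan of arranging that different matrices stabilize
subspaces of different dimensions. However, we never determine the overgroups
of a single matrix. Each of our matrices has a block of size greater than $n/2$,
and we consider two matrices at a time. If their large blocks have different
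sizes, then an elementary congruence allows one block to be conjugated into the
other, within the group that the two matrices generate. From this position it
is a short step to $\SL_n(q)$.

We quote three results: Zsigmondy's theorem, Kantor's theorem on Singer
elements, and Breusch's refinement of Bertrand's postulate. The first two are
also used in \cite{BM}, and none of them requires the classification of finite
simple groups.

Section~\ref{sec:upper} contains the upper bound, for which we use a variant of
a covering in \cite[\S2]{BM}. In Section~\ref{sec:lower} we show how to obtain
independent sets of classes from suitable triples of integers, and in
Section~\ref{sec:proof} we write down enough triples to prove
Theorem~\ref{thm:main}. We do not revisit the exact values of $\gamma(G)$ found
in \cite{BM} for special $n$.

The bounds on $\gamma(G)$ hold also for $\gamma(G/Z(G))$, because the subgroups
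used in Section~\ref{sec:upper} contain $Z(G)$, and every normal covering of
$G/Z(G)$ lifts to one of $G$.

\section{Normal coverings of $G$}\label{sec:upper}

From now on $V=\F_q^{\,n}$ with $n>2$, and $\SL(V)\le G\le\GL(V)$.

\begin{proposition}\label{prop:upper}
We have $\gamma(G)\le\lceil n/2\rceil$.
\end{proposition}

\begin{proof}
Put $d=n$ if $n$ is odd and $d=n/2$ if $n$ is even, so that $d>1$. Take the
stabilizers in $G$ of the subspaces of dimension $k$, for $1\le k<n/2$, and the
centralizers in $G$ of the subalgebras of $\End(V)$ isomorphic to $\F_{q^d}$.
All of these subgroups are proper. The stabilizers form one class for each $k$.
The subalgebras are conjugate under $\GL(V)$, and hence under $\SL(V)$, since
the centralizer $\GL_{n/d}(q^d)$ of one of them contains elements of every
determinant. So we have at most $\lceil n/2\rceil$ classes in all.

Let $x\in G$. If the characteristic polynomial of $x$ has an irreducible factor
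of degree $k<n/2$, then $x$ stabilizes a subspace of dimension $k$. Otherwise
every irreducible factor $f$ has degree $n$ or $n/2$, which is a multiple of
$d$. As a module for $x$, the space $V$ is a direct sum of algebras
$\F_q[T]/(f^j)$. Each of these contains a copy of its residue field, by
Hensel's lemma, and therefore a copy of $\F_{q^d}$. Thus $x$ centralizes a
subalgebra of $\End(V)$ isomorphic to $\F_{q^d}$.
\end{proof}

\section{Lower bounds for $\kappa(G)$}\label{sec:lower}

A \emph{Singer element} of $\GL_m(q)$ is an element of order $q^m-1$, that is,
a generator of the multiplicative group of a subalgebra $\F_{q^m}$. A
\emph{primitive prime divisor} of $q^m-1$ is a prime which divides $q^i-1$
exactly when $m\mid i$. We need the following two results.

\begin{theorem}[Zsigmondy \cite{Z}]\label{thm:Z}
If $m>6$ then $q^m-1$ has a primitive prime divisor.
\end{theorem}

\begin{theorem}[Kantor \cite{K}]\label{thm:K}
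If a subgroup of $\GL_m(q)$ contains a Singer element, then it has a normal
subgroup $\GL_e(q^s)$, naturally embedded in $\GL_m(q)$, for some $e$ and $s$
with $es=m$.
\end{theorem}

Kantor's proof relies on \cite{CK}. Some errors in that paper are corrected in
\cite{K2}, still without the classification of finite simple groups. A different
proof, which does use the classification, is given by Gill \cite{G}.

When a space is decomposed as $U\oplus W$, we identify $\GL(U)$ with the group
of invertible maps which stabilize $U$ and fix $W$ pointwise.

\begin{definition}
Let $S=U_X\oplus W_X$ be a finite-dimensional space over $\F_q$, with
$\dim U_X=c\ge2$. A subgroup $X$ of $\GL(U_X)$ is a \emph{block group of degree
$c$} on $S$ if $|X|=(q^c-1)/(q-1)$, and no non-identity element of $X$ fixes a
non-zero vector of $U_X$.
\end{definition}

For $1\ne x\in X$, the map $x-1$ has image $U_X$ and kernel $W_X$. In
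particular every $X$-orbit outside $W_X$ has size $|X|$. The group $X$ is also a
block group of degree $c$ on $S/E$ for any subspace $E\le W_X$, with fixed space
$W_X/E$, and on the dual space $S^*$, with fixed space the annihilator
$U_X^\perp$.

The next lemma is the source of everything that follows.

\begin{lemma}\label{lem:orbits}
Let $X$ and $Y$ be block groups on $S$ of degrees $c<c'$, and suppose that
$\dim S<2c$. Then every orbit of $\langle X,Y\rangle$ on $S$ meets $W_X$.
\end{lemma}

\begin{proof}
Write $m=\dim S$. Suppose that an orbit $\Omega$ misses $W_X$, so that $|X|$
divides $|\Omega|$. Under $Y$, the set $\Omega$ splits into $f$ fixed vectors
and $i$ orbits of size $|Y|$, where
\[
f\le q^{m-c'}-1,\qquad i\le\frac{q^m-q^{m-c'}}{|Y|}=(q-1)q^{m-c'}.
\]
Now $|Y|=q^{c'-c}|X|+\delta$, where $\delta=(q^{c'-c}-1)/(q-1)$. Since
$|\Omega|=f+i|Y|$, it follows that $|X|$ divides $f+i\delta$. This is impossible,
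because
\[
0<f+i\delta\le q^{m-c}-1<q^{c-1}\le|X|.\qedhere
\]
\end{proof}

We now enlarge a common fixed space one vector at a time, in the manner of
Jordan's arguments for primitive permutation groups.

\begin{lemma}\label{lem:nest}
Under the hypotheses of Lemma~\ref{lem:orbits}, there exists
$h\in\langle X,Y\rangle$ such that $hW_X\ge W_Y$ and $hU_X\le U_Y$.
\end{lemma}

\begin{proof}
Choose $h\in\langle X,Y\rangle$ so that $E=hW_X\cap W_Y$ has the greatest
possible dimension, and put $L=\langle hXh^{-1},Y\rangle$. Then $L$ fixes $E$
pointwise. Suppose that there is a vector $v\in W_Y\setminus E$. By
Lemma~\ref{lem:orbits}, applied to $S/E$, we have $v\in khW_X$ for some
$k\in L$. But then $khW_X\cap W_Y$ contains both $E$ and $v$, contrary to the
choice of $h$. Hence $hW_X\ge W_Y$.

Apply what we have just proved to $hXh^{-1}$ and $Y$ acting on $S^*$. This gives
$k\in L$ with $(khU_X)^\perp\ge U_Y^\perp$, that is, $khU_X\le U_Y$. Since $L$
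fixes $W_Y$ pointwise, we still have $khW_X\ge W_Y$.
\end{proof}

We next describe the elements from which our independent sets are made.

\begin{definition}
\begin{enumerate}
\item A triple of integers $(a,b,c)$ with sum $n$ is \emph{admissible} if
$a\ge1$, $c>n/2$ and $\gcd(a,c)=1$, and if either $b=0$, or else $b>\max(a,6)$
and $b\nmid c$.
\item Let $(a,b,c)$ be admissible. An element of $\GL(V)$ has \emph{type}
$(a,b,c)$ if it has the form $\diag(A,B,C)$ with respect to a decomposition
$V=V_A\oplus V_B\oplus V_C$ into spaces of dimensions $a$, $b$, $c$, where $A$
is irreducible, the order of $B$ is a primitive prime divisor of $q^b-1$, and
$C$ is a Singer element. The block $B$ is omitted if $b=0$.
\end{enumerate}
\end{definition}

\begin{remark}
\begin{enumerate}
\item Elements of each admissible type exist with any prescribed non-zero
determinant. Indeed $B$ exists by Theorem~\ref{thm:Z}, and it is irreducible.
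If $\omega$ is a Singer element of $\GL_a(q)$, then the powers $\omega^j$ with
$1\le j\le q-1$ take all non-zero determinants. Each has order at least
$q^{a-1}$, so it generates $\F_{q^a}$ over $\F_q$, and may be taken as $A$.
\item Let $g$ have type $(a,b,c)$. Let $j$ be the product of $q^a-1$ and the
order of $B$, or just $q^a-1$ if $b=0$. Then $g^j=\diag(1,1,C^j)$, and
admissibility gives $\gcd(j,q^c-1)=q-1$. Hence $X=\langle g^j\rangle$ is a block
group of degree $c$, with $U_X=V_C$ and $W_X=V_A\oplus V_B$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:generation}
Let $H$ be an irreducible subgroup of $\GL(V)$ which contains elements $g$ and
$g'$ of admissible types $(a,b,c)$ and $(a',b',c')$, where $c<c'$. Then
$H\ge\SL(V)$.
\end{proposition}

\begin{proof}
Write $g=\diag(A,B,C)$ and $g'=\diag(A',B',C')$. Let $X\le\langle g\rangle$ and
$Y\le\langle g'\rangle$ be the block groups of the remark, and let
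$V=U\oplus W$ and $V=U'\oplus W'$ be their decompositions. Note that $c\ge3$,
since $n/2<c\le n-2$. We regard $\Hom(U,W)$ as the set of endomorphisms of $V$
which vanish on $W$ and have image in $W$. Our aim is to show that
\begin{equation}\label{eq:radical}
1+\Hom(U,W)\le H.
\end{equation}
This assertion is unaffected if $g$ is replaced by an $H$-conjugate. So by
Lemma~\ref{lem:nest} we may assume that $U<U'$ and $W>W'$. Putting
$F=W\cap U'$, we have $F\neq0$, $U'=U\oplus F$ and $W=F\oplus W'$.
\medskip

\noindent Step 1. \emph{The group $M=H\cap\GL(U')$ is transitive on the non-zero
vectors of $U'$, and contains $1+\nu$ for some non-zero $\nu\in\Hom(U,W)$.}

The group $M$ contains $X$. It is normalized by $g'$, and hence by the Singer
element $C'$ of $\GL(U')$. By Theorem~\ref{thm:K}, the group
$M\langle C'\rangle$ has a normal subgroup $K=\GL_e(q^s)$ with $es=c'$. Since
$M\langle C'\rangle/M$ is cyclic, $M$ contains the derived subgroup of $K$. This
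is $\SL_e(q^s)$, the exception $\GL_2(2)$ being excluded by $c'>2$.

The group $X$ normalizes the centre of $K$, and so acts by conjugation on the
field $\F_{q^s}$, fixing $\F_q$. As $|X|\ge2^c-1>2c>s$, some non-identity
$x\in X$ is $\F_{q^s}$-linear on $U'$. The image $U$ and kernel $F$ of $x-1$ on
$U'$ are therefore non-zero $\F_{q^s}$-subspaces. So $e\ge2$, which gives the
transitivity. Moreover $\SL_e(q^s)$ contains $1+\nu$ for every
$\F_{q^s}$-linear map $\nu\colon U\to F$.
\medskip

\noindent Step 2. \emph{$H$ is transitive on the non-zero vectors of $V$.}

Let $(U_i,W_i)$ run over the images of $(U',W')$ under $H$. Each coset $v+U_i$
contains exactly one vector of $W_i$. By Step~1 its other vectors lie in a
single $H$-orbit, which we call $\Omega_i(v)$. For any $i$ and $j$ we have
$\dim(U_i\cap U_j)\ge2c'-n\ge3$. So some vector of $v+(U_i\cap U_j)$ lies in
neither $W_i$ nor $W_j$, and therefore $\Omega_i(v)=\Omega_j(v)$.

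This common value is unchanged when a vector from any $U_i$ is added to $v$.
The spaces $U_i$ span $V$, because $H$ is irreducible, so the value does not
depend on $v$. Thus $V\setminus W'$ lies in one orbit. By irreducibility again,
no orbit of non-zero vectors is contained in $W'$.
\medskip

\noindent Step 3. \emph{The subgroup $N$ of $H$ stabilizing both $U$ and $W$ is
irreducible on $W$.}

If $b=0$ then $g$ itself is irreducible on $W$. Otherwise $c>b>6$, and we use
the standard Sylow argument known as Witt's lemma. Let $r$ be a primitive prime
divisor of $q^c-1$. Since $2c>n$ and $r\nmid q-1$, the Sylow $r$-subgroup $R$ of
$X$ is a Sylow subgroup of $\GL(V)$. Given non-zero $v,w\in W$, choose $h\in H$
with $hv=w$. Both $R$ and $hRh^{-1}$ are Sylow subgroups of the stabilizer
$H_w$, so $kh$ normalizes $R$ for some $k\in H_w$. Then $kh\in N$ and $khv=w$.
Thus $N$ is transitive on the non-zero vectors of $W$.
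\medskip

\noindent Step 4. \emph{The inclusion \eqref{eq:radical} holds.}

Let $Q=\{\nu\in\Hom(U,W)\mid 1+\nu\in H\}$. This is an additive group, invariant
under conjugation by $N$, and non-zero by Step~1. For $x\in X$ we have
$x^{-1}\nu x=\nu x$. The subring of $\F_q[C]\cong\F_{q^c}$ generated by $X$ is a
subfield with more than $q^{c/2}$ elements, and so is the whole field. Hence $Q$
is closed under right multiplication by $\F_q[C]$.

Put $D=\diag(A,B)$. Since $g\nu g^{-1}=D\nu C^{-1}$, the group $Q$ is also
closed under left multiplication by $\F_q[D]$. This algebra contains the
projection of $W$ onto $V_A$ along $V_B$, because $A$ and $B$ are irreducible of
different dimensions. By Step~3 the images of the members of $Q$ span $W$, and
it follows that $Q\cap\Hom(U,V_A)\ne0$. This intersection is a module for
$\F_q[A]\otimes_{\F_q}\F_q[C]$. As $\gcd(a,c)=1$, that algebra is a field, of
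order $q^{ac}=|\Hom(U,V_A)|$. Therefore $\Hom(U,V_A)\le Q$.

Finally, the vectors $w\in W$ for which $\Hom(U,\langle w\rangle)\le Q$ form an
$N$-invariant subspace containing $V_A$. By Step~3 this subspace is $W$, which
proves \eqref{eq:radical}.
\medskip

The hypotheses of the proposition hold equally for the action of $H$ on $V^*$,
where \eqref{eq:radical} says that $1+\Hom(W,U)\le H$. Choose a basis of $V$
adapted to $U\oplus W$. Then $H$ contains all elementary matrices whose
off-diagonal entry lies in one of the two off-diagonal blocks. The remaining
elementary matrices are commutators of these, and so $H\ge\SL(V)$.
\end{proof}

It remains to make sure of irreducibility, which is a matter of dimensions.

\begin{lemma}\label{lem:independent}
Let $\mathcal{T}$ be a set of admissible triples $(a,b,c)$ for which the sets
$\{a,b,a+b\}\setminus\{0\}$ are pairwise disjoint. Then
$\kappa(G)\ge|\mathcal{T}|$.
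\end{lemma}

\begin{proof}
For each triple choose an element of that type whose determinant generates
$\det G$. These elements lie in $G$, and in distinct classes, since the triples
have distinct values of $c=n-(a+b)$. Let $H$ be generated by conjugates of two
of them.

If an element of type $(a,b,c)$ stabilizes a subspace of dimension $k$, where
$0<k<n$, then $k$ is a sum of some of $a$, $b$, $c$. As $c>n/2$, this gives
$\min(k,n-k)\in\{a,b,a+b\}$. The disjointness hypothesis now shows that $H$ is
irreducible. So $H\ge\SL(V)$ by Proposition~\ref{prop:generation}, and since
$\det H=\det G$ we have $H=G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

To meet the condition $\gcd(a,c)=1$ we shall make $a+2c$ prime, using the
following result.

\begin{theorem}[Breusch \cite{B}]\label{thm:B}
For $x\ge48$ there is a prime between $x$ and $9x/8$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
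By Proposition~\ref{prop:upper}, we need only show that $\kappa(G)>n/\pi^2$.

Suppose first that $n<2310=2\cdot3\cdot5\cdot7\cdot11$, so that $n$ has at most
four distinct prime divisors. Lemma~\ref{lem:independent} applies to the triples
$(a,0,n-a)$ with $1\le a<n/2$ and $\gcd(a,n)=1$. Writing $\phi$ for Euler's
function, we obtain
\[
\kappa(G)\ \ge\ \frac{\phi(n)}{2}\ \ge\
\frac n2\cdot\frac12\cdot\frac23\cdot\frac45\cdot\frac67\ =\ \frac{4n}{35}\ >\
\frac{n}{\pi^2}.
\]

Now suppose that $n\ge2310$, and put $t=\lfloor7n/66\rfloor$. Since
$7/66-1/\pi^2>0.004$, we have $t-1>n/\pi^2$, and in particular $10t>n$. The
inequality $66t\le7n$ is equivalent to $9(n+2t)/8\le2n-6t$, so
Theorem~\ref{thm:B} provides a prime $\ell$ with
\[
n+2t\le\ell\le2n-6t.
\]
For each of the $t$ odd numbers $a$ with $0<a<2t$, define
\[
b=n-\frac{\ell+a}{2},\qquad c=\frac{\ell-a}{2}.
\]
Then $a+b+c=n$, and the bounds on $\ell$ give
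\[
a\ <\ 2t\ <\ b\ <\ n-\frac{\ell}{2}\ <\ a+b\ <\ \frac n2.
\]
Thus $a$, $b$ and $a+b$ lie in three disjoint intervals, and each of them
determines $a$. So the $t$ sets $\{a,b,a+b\}$ are pairwise disjoint. (This is
the pattern of nested pairs familiar from Skolem sequences.)

The same inequalities show that $c>n/2$ and $b>\max(a,6)$. Also $\gcd(a,c)=1$,
because $a+2c=\ell$ is prime. Finally, $c-b=\ell-n$ and
\[
0<\ell-n\le n-6t<4t<2b,
\]
so $b$ divides $c$ only if $b=\ell-n$, which happens for at most one value of
$a$. At least $t-1$ of our triples are therefore admissible, and
Lemma~\ref{lem:independent} gives $\kappa(G)\ge t-1>n/\pi^2$.
\end{proof}

\begin{remark}
Fix $0<\epsilon<1/40$, and take $t=\lfloor(1/8-\epsilon)n\rfloor$ instead. For
large $n$ we still have $10t>n$, and the interval $[n+2t,\,2n-6t]$ contains a
prime by the prime number theorem. The same argument therefore shows that
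$\kappa(G)\ge(1/8-o(1))n$ as $n\to\infty$, uniformly in $q$ and $G$.
\end{remark}

\end{document}
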